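# A short proof of linear growth for Châtelet surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Browning proved that a Châtelet surface $y^2-az^2=f(u)$ over $\mathbb Q$ with $a<0$ has $O(B(\log B)^{\rho-1})$ rational points of anticanonical height at most $B$, where $\rho$ is the Picard rank. We give a short proof that uses only textbook facts. It needs no theorem of Nair–Tenenbaum type, no uniform estimate for conics, and no $L$-functions. The main tool is an elementary inequality that bounds the divisor function by a sum over small divisors and loses only a constant factor on average. A brief supplement covers $a>0$.

## 1. Introduction

Let $a\in\mathbb Z$ be a non-square, and let $f\in\mathbb Z[u]$ have degree 3 or 4 and no repeated root. Then $F(u,v)=v^4f(u/v)$ is a binary quartic form with non-zero discriminant. The Châtelet surface $X$ is the smooth projective surface obtained by gluing the two surfaces
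$$y^2-az^2=F(u,1)\,t^2,\qquad y^2-az^2=F(1,v)\,t^2$$
in $\mathbb P^2\times\mathbb A^1$ along $([y:z:t],u)\mapsto([y:z:u^2t],1/u)$. It is a conic bundle over $\mathbb P^1$. The anticanonical morphism $X\to\mathbb P^4$ is $[t:ut:u^2t:y:z]$ on the first chart and $[v^2t:vt:t:y:z]$ on the second.

Pull back the height on $\mathbb P^4(\mathbb Q)$ defined by any norm on $\mathbb R^5$. Let $N(B)$ be the number of points of $X(\mathbb Q)$ of height at most $B$, and let $\rho_X$ be the rank of $\operatorname{Pic}X$.

**Theorem.** *For $B\ge2$ we have*
$$N(B)\ll B(\log B)^{\rho_X-1},$$
*where the implied constant depends only on $a$, $f$ and the norm.*

### Previous work

For $a<0$ this is the main theorem of Browning [Br], who remarks that more intricate arguments would handle $a>0$. Following an idea of Salberger, he counts points fibre by fibre. His proof rests on three inputs:

1. the uniform estimate of Browning and Heath-Brown [BH] for points on conics;
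2. the bound of de la Bretèche and Browning [BB1] for multiplicative functions over values of binary forms, which is deduced from a uniform version of Nair's theorem [Na, NT];
3. Hecke characters, the prime ideal theorem and Bauer's theorem, which identify the power of $\log B$.

Much longer arguments have since given Manin's asymptotic formula, for suitable norms. The case $a=-1$ is due to de la Bretèche, Browning, Peyre, Tenenbaum and Destagnol [BBP, BB2, BT, De]. The general case, for both signs of $a$, is due to Woo [Wo]. Browning and Sofos [BS] found the order of magnitude for quartic del Pezzo surfaces with a rational conic.

Both [Wo] and [BS] again quote theorems of Nair–Tenenbaum type. Such a theorem carries the main difficulty of the upper bound. A recent general version [CKPS] is proved with ten preparatory lemmas and a division into four cases. To my knowledge, [Br] has remained the simplest proof of the upper bound.

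### What is new

The bound is known, and the contribution of this paper is its proof, which uses none of the three inputs above. The main new step is the inequality
$$\tau(n)\ll_A\sum_{d\mid n,\ d\le n^{1/A}}d^{\,2A/(16A+\log P(d))}\qquad(A\ge1).\tag{1}$$
Here $\tau$ is the divisor function and $P(d)$ is the largest prime factor of $d$, with $P(1)=1$. I have not found (1) in the literature.

The inequalities of van der Corput and Landreau [La] have the same shape, but their weight is a power of $\tau(d)$, which costs powers of the logarithm on average. Matthiesen's majorant [M1] avoids this loss, but it involves several auxiliary summations and an exceptional set. Inequality (1) holds for every $n$, costs only a constant on average, and has a proof of a few lines.

In arguments of Nair's type one sieves up to a point that depends on a divisor, and very smooth integers and large prime powers need separate treatment. Here (1) deals with the primes that split in $\mathbb Q(\sqrt a)$, and one sieve over a fixed range deals with the inert primes. The two steps do not interact, and there are no exceptional classes of integers. This replaces input 2. Input 1 is replaced by writing a fractional ideal in lowest terms, and input 3 by Mertens' theorem in a number field.

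Several ideas are borrowed. The fibre-by-fibre strategy is that of [Br]. The proof of (1) starts from Erdős's device [Er] of cutting the ordered prime factorisation of $n$; see also Tao's exposition [Ta]. Split and inert primes are treated separately in Matthiesen's work [M2] on linear forms. The sieve is Selberg's [Se], and we prove what we need of it. Ideal factorisations like the one in Lemma 6 appear in [Wo].

### Background facts and notation

Besides the basic theory of ideals and units, and of intersection numbers on a surface, we use the following classical facts.

**(A)** We have $\tau(n)\ll_\varepsilon n^\varepsilon$, and $\sum_{p\le Y}(\log p)/p=\log Y+O(1)$.

**(B)** A fixed number field has $O(Y)$ ideals of norm at most $Y$. Its prime ideals satisfy Mertens' estimate $\sum_{\mathrm N\mathfrak p\le Y}1/\mathrm N\mathfrak p=\log\log Y+O(1)$ for $Y\ge2$ (see [Ro]). The prime ideals of degree greater than one contribute $O(1)$ to this sum.

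**(C)** A fixed non-constant integer polynomial without repeated roots has $O(1)$ roots modulo $p^j$, uniformly in $p$ and $j$. This is a standard consequence of Hensel's lemma (see [Ng]).

Put $K=\mathbb Q(\sqrt a)$. Unless another field is named, *split* and *inert* refer to $K$. For $x=(u,v)$ write $|x|=\max(|u|,|v|)$. A sum $\sum^*$ runs over primitive $x\in\mathbb Z^2$ with $F(x)\ne0$. Squares in $\mathbb R^2$ have sides parallel to the axes.

## 2. An inequality for the divisor function

Fix $A\ge1$ and put
$$\ell(d)=16A+\log P(d),\qquad w(d)=d^{\,2A/\ell(d)}.$$
Implied constants in this section may depend on $A$.

**Lemma 1.** *If $1\le n\le D^A$, then*
$$\tau(n)\ll\sum_{d\mid n,\ d\le D}w(d).$$

*Proof.* This is clear if $n\le D$. Otherwise, multiply together the prime factors of $n$ in increasing order, with multiplicity, and stop just before the product exceeds $D$. This gives $n=mb$ with
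$$m\le D<mq,\qquad P(m)\le q,$$
where $q$ is the least prime factor of $b$.

We claim that $\tau(b)\ll b^{1/\ell(q)}$. Indeed $q^{1/\ell(q)}\to e>2$ as $q\to\infty$. So if $q$ is large and $b$ has $j$ prime factors, counted with multiplicity, then
$$\tau(b)\le2^j\le q^{j/\ell(q)}\le b^{1/\ell(q)}.$$
For the finitely many other $q$, the claim is the divisor bound in (A).

Since $b\le D^A<(mq)^A$ and $q^{1/\ell(q)}<e$, we obtain
$$\tau(n)\le\tau(m)\tau(b)\ll\tau(m)\,m^{A/\ell(q)}.$$
Every divisor $d$ of $m$ has $d\le D$ and $\ell(d)\le\ell(q)$. At least half of these divisors satisfy $d^2\ge m$, and for those $m^{A/\ell(q)}\le w(d)$. ∎

The next lemma shows that the weight $w$ is harmless on average.

**Lemma 2.** *Let $g\ge0$ be a fixed multiplicative function with $g(p^j)\ll p^{-j}$ for all primes $p$ and all $j\ge1$. Suppose that $\sum_{p\le Y}g(p)\le\kappa\log\log Y+O(1)$ for $Y\ge2$, where $\kappa>0$. Then for $D\ge2$,*
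$$\sum_{d\le D}g(d)w(d)\ll(\log D)^\kappa .$$

*Proof.* Group the $d\le D$ according to the power of two $J$ with $J/2<\ell(d)\le J$. Then $16A\le J\ll\log D$. Put $\eta=4A/J\le1/4$. Each $d$ in the group has $P(d)\le e^J$ and $w(d)\le d^\eta$. For $p\le e^J$ we have $p^\eta=1+O((\log p)/J)$. So the group contributes at most
$$\prod_{p\le e^J}\Bigl(1+g(p)p^\eta+O(p^{-3/2})\Bigr)\le\exp\sum_{p\le e^J}\Bigl(g(p)+O\Bigl(\frac{\log p}{Jp}+p^{-3/2}\Bigr)\Bigr)\ll J^\kappa,$$
by (A). Summing the geometric progression over $J$ gives the result. ∎

## 3. The exponent

Let $F_1,\dots,F_s$ be the irreducible factors of $F$ over $\mathbb Q$. Let $K_i$ be the residue field of the closed point $F_i=0$ of $\mathbb P^1$. Order the factors so that $\sqrt a\in K_i$ exactly when $i\le k$, where $0\le k\le s$. Put
$$\kappa_+=\frac{s+k}2>0,\qquad\kappa_-=\frac{s-k}2.$$
Let $\nu(p)$ be the number of zeros of $F$ in $\mathbb P^1(\mathbb F_p)$.

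**Lemma 3.** *We have $\rho_X\ge k+2$. Moreover, for $Y\ge2$,*
$$\sum_{\substack{p\le Y\\ p\ \mathrm{split}}}\frac{\nu(p)}p=\kappa_+\log\log Y+O(1),\qquad\sum_{\substack{p\le Y\\ p\ \mathrm{inert}}}\frac{\nu(p)}p=\kappa_-\log\log Y+O(1).$$

*Proof.* For $i\le k$, the fibre of $X$ over $F_i=0$ is the union of the two lines $y=\pm\sqrt a\,z$ over $K_i$. Call them $E_i$ and $E_i'$. They are distinct prime divisors on $X$ that meet, so $E_i\cdot E_i'>0$. Let $\Phi$ be a smooth fibre and $\Sigma$ an ample divisor. Suppose that
$$c\,\Sigma+c_0\Phi+c_1E_1+\dots+c_kE_k=0\quad\text{in }\operatorname{Pic}X.$$
Intersecting with $\Phi$ gives $c=0$. Intersecting with $E_i'$ then gives $c_i=0$ for $1\le i\le k$. Finally, intersecting with $\Sigma$ gives $c_0=0$. Hence $\rho_X\ge k+2$.

Let $\nu_i(p)$ be the number of prime ideals of norm $p$ in $K_i$. By Dedekind's factorisation theorem, $\nu(p)=\sum_i\nu_i(p)$ for all but finitely many $p$. By (B),
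$$\sum_{p\le Y}\frac{\nu_i(p)}p=\log\log Y+O(1).\tag{2}$$

If $i\le k$, then $K\subseteq K_i$, so $\nu_i(p)=0$ for inert $p$. Thus the split primes account for all of (2), up to $O(1)$.

Suppose that $i>k$. A prime of $K_i$ of norm $p\nmid2a$ splits in the quadratic extension $K_i(\sqrt a)$ if $a$ is a square modulo $p$, and remains prime otherwise. So $K_i(\sqrt a)$ has $2\nu_i(p)$ primes of norm $p$ if $p$ is split, and none if $p$ is inert. By (B) for this field, the split primes contribute $\frac12\log\log Y+O(1)$ to (2). The inert primes therefore contribute the same. Summing over $i$ completes the proof. ∎

## 4. The mean value estimate

For $n\ne0$, let $r(n)$ be the number of integral ideals of $K$ of norm $|n|$. Let $n^+$ be the largest divisor of $n$ composed of split primes. By unique factorisation of ideals,
$$r(n)\le\tau(n^+),\qquad r(n)=0\ \text{ if }\ p\,\|\,n\ \text{ for some inert }p.\tag{3}$$
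Here $p\,\|\,n$ means that $p\mid n$ and $p^2\nmid n$. Call $x\in\mathbb Z^2$ *admissible* if there is no inert prime $p$ with $p\,\|\,F(x)$.

**Lemma 4.** *Let $L$ be large, and let $d\le\sqrt L$ be composed of split primes. In any square of side $L$, each residue class modulo $d$ contains*
$$\ll(L/d)^2(\log L)^{-\kappa_-}$$
*admissible points.*

*Proof.* Put $R=L^{1/12}$ and $V=L/d$, so that $V\ge R^6$. Let $\mathcal P$ be the set of inert primes $p$ with $8<p\le R^{1/10}$ and $p\nmid\operatorname{disc}F$.

Let $p\in\mathcal P$. The form $F$ has $\nu(p)(p-1)$ non-zero zeros in $\mathbb F_p^2$, all non-singular. Each lifts to $p^2-p$ classes modulo $p^2$ on which $p\,\|\,F(x)$, and the zero vector lifts to none. So the condition $p\,\|\,F(x)$ has density
$$\theta_p=\frac{\nu(p)}p\Bigl(1-\frac1p\Bigr)^2\le\frac4p<\frac12 .$$
Put $h_p=\theta_p/(1-\theta_p)$. Define $\phi_p(x)=-1$ if $p\,\|\,F(x)$, and $\phi_p(x)=h_p$ otherwise. This function has period $p^2$, is bounded by 1 in absolute value, and has mean $0$ and mean square $h_p$.

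Let $m,m'$ denote squarefree products of primes from $\mathcal P$, including $1$. Put
$$\phi_m=\prod_{p\mid m}\phi_p,\qquad h_m=\prod_{p\mid m}h_p,\qquad G=\sum_{m\le R}h_m\ge1.$$
Then $\sum_{m\le R}\phi_m(x)=G$ for every admissible $x$.

For $m,m'\le R$, the function $\phi_m\phi_{m'}$ has period $M=(mm')^2\le R^4$, which is coprime to $d$. By the Chinese remainder theorem its mean is $h_m$ if $m=m'$, and $0$ otherwise. Let $\mathcal C$ be the set of points of the square in the given class modulo $d$. Each class modulo $M$ contains $V^2/M^2+O(V/M)$ points of $\mathcal C$. So the number $Z$ of admissible points in $\mathcal C$ satisfies
$$ZG^2\le\sum_{x\in\mathcal C}\Bigl(\sum_{m\le R}\phi_m(x)\Bigr)^2=V^2G+O(R^2\cdot VR^4)\ll V^2G.$$
Thus $Z\ll V^2/G$.

It remains to bound $G$ from below. Let $\Pi=\sum_mh_m=\prod_{p\in\mathcal P}(1-\theta_p)^{-1}$ be the untruncated sum. By (A), for large $L$,
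$$\sum_mh_m\log m=\Pi\sum_{p\in\mathcal P}\theta_p\log p\le\Pi\Bigl(\tfrac4{10}\log R+O(1)\Bigr)\le\tfrac12\Pi\log R .$$
So the terms $m>R$ make up at most half of $\Pi$. By Lemma 3,
$$G\ge\tfrac12\Pi\ge\tfrac12\exp\sum_{p\in\mathcal P}\theta_p\gg(\log L)^{\kappa_-}.\qquad∎$$

**Proposition 5.** *Let $L\ge2$, and let $\mathcal S\subseteq[-L^2,L^2]^2$ be a square of side $L$. Then*
$$\sum_{x\in\mathcal S}^{*}r(F(x))\ll L^2(\log L)^k .$$

*Proof.* We may assume that $L$ is large, so that $|F(x)|\le L^9$ on $\mathcal S$.

For $d$ composed of split primes, let $d^2g(d)$ be the number of classes $(u,v)$ modulo $d$ with $\gcd(u,v,d)=1$ and $d\mid F(u,v)$. Put $g(d)=0$ for all other $d$. Then $g$ is multiplicative and $g(p)\le\nu(p)/p$. In a class counted for $d=p^j$, one of $u,v$ is a unit. The ratio of the other to it is a root of $F(\cdot,1)$ or $F(1,\cdot)$ modulo $p^j$. Hence $g(p^j)\ll p^{-j}$ by (C). By Lemma 3, $g$ satisfies the hypotheses of Lemma 2 with $\kappa=\kappa_+$.

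By (3), only admissible $x$ contribute to the sum, and each contributes at most $\tau(F(x)^+)$. Bound this by Lemma 1 with $D=\sqrt L$ and $A=18$, and interchange the sums over $x$ and $d$. For each $d$, apply Lemma 4 to each of the $d^2g(d)$ classes in which $x$ can lie. Together with Lemma 2, this gives
$$\sum_{x\in\mathcal S}^{*}r(F(x))\ll\sum_{d\le\sqrt L}w(d)\cdot d^2g(d)\cdot\frac{(L/d)^2}{(\log L)^{\kappa_-}}\ll L^2(\log L)^{\kappa_+-\kappa_-}.$$
Since $\kappa_+-\kappa_-=k$, the proposition follows. ∎

## 5. Proof of the theorem for $a<0$

Changing the norm changes the height by a bounded factor, so we use the maximum norm. Clearing denominators in either chart, we represent each point of $X(\mathbb Q)$ by primitive vectors $x=(u,v)\in\mathbb Z^2$ and $(y,z,t)\in\mathbb Z^3$ with
$$y^2-az^2=F(x)\,t^2 .$$
Since $a$ is not a square, $t\ne0$, and we take $t\ge1$. The image of the point in $\mathbb P^4$ is given by the primitive vector $(v^2t,uvt,u^2t,y,z)$. So the height condition is
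$$t|x|^2\le B,\qquad|y|,|z|\le B.\tag{4}$$
If $F(x)=0$ then $(y,z,t)=(0,0,1)$, and this accounts for at most four points of $X$. In general, for a given $x$, the point is determined by
$$\beta=\frac{y+z\sqrt a}{t}\in K .$$
A bar denotes conjugation in $K$.

**Lemma 6.** *If $n=F(x)\ne0$, then $(\beta)=\mathfrak a\,\bar{\mathfrak b}\,\mathfrak b^{-1}$ for some integral ideals $\mathfrak a,\mathfrak b$ with $\mathrm N\mathfrak a=|n|$ and $\mathrm N\mathfrak b\le t$.*

*Proof.* Write $(\beta)=\mathfrak c\mathfrak b^{-1}$ with $\mathfrak b,\mathfrak c$ integral and coprime. From $\beta\bar\beta=n$ we get $\mathfrak c\bar{\mathfrak c}=(n)\mathfrak b\bar{\mathfrak b}$. As $\bar{\mathfrak b}$ is coprime to $\bar{\mathfrak c}$, it divides $\mathfrak c$. Thus $\mathfrak c=\mathfrak a\bar{\mathfrak b}$ with $\mathrm N\mathfrak a=|n|$. In particular $\mathfrak b$ and $\bar{\mathfrak b}$ are coprime. Both divide $(t)$, because $t\beta$ and $t\bar\beta$ are integral. Hence $\mathrm N\mathfrak b\mid t$. ∎

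Now let $a<0$, and fix $x$ with $F(x)\ne0$. There are $r(F(x))$ choices for $\mathfrak a$. By (4) and (B), there are $O(B/|x|^2)$ choices for $\mathfrak b$. Since $K$ has at most six units, each pair $(\mathfrak a,\mathfrak b)$ gives at most six values of $\beta$. Therefore
$$N(B)\ll1+B\sum_{|x|\le\sqrt B}^{*}\frac{r(F(x))}{|x|^2}.\tag{5}$$
Split the sum into $O(\log B)$ ranges $U/4\le|x|<U$, where $U=4,16,64,\dots$. By Proposition 5 with $\mathcal S=[-U,U]^2$, each range contributes $O((\log B)^k)$ to the sum. Hence
$$N(B)\ll B(\log B)^{k+1}\ll B(\log B)^{\rho_X-1},$$
by Lemma 3. This proves Browning's theorem. ∎

## 6. Supplement: the case $a>0$

The only change is that $K$ has infinitely many units. Fix $x,\mathfrak a,\mathfrak b$ as above, and put
$$T=\frac B{|x|^2},\qquad\lambda(x)=\log\Bigl(3+\frac{|x|^4}{|F(x)|}\Bigr).$$
By (4) and Lemma 6 we have $\mathrm N\mathfrak b\le T$ and $|\beta|,|\bar\beta|\ll B/\mathrm N\mathfrak b$. Also $|\beta\bar\beta|=|F(x)|$. So $|\beta|$ lies in an interval whose endpoints have ratio
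$$\ll\Bigl(\frac T{\mathrm N\mathfrak b}\Bigr)^2\frac{|x|^4}{|F(x)|}.$$
Up to sign, the generators of a principal fractional ideal form a geometric progression whose ratio is the fundamental unit. So there are $O(\lambda(x)+\log(T/\mathrm N\mathfrak b))$ choices for $\beta$. By (B),
$$\sum_{\mathrm N\mathfrak b\le T}\log\frac T{\mathrm N\mathfrak b}=\int_1^T\#\{\mathfrak b:\mathrm N\mathfrak b\le Y\}\,\frac{dY}Y\ll T.$$
Thus (5) holds with $r(F(x))\lambda(x)$ in place of $r(F(x))$. It now suffices to prove, for $U=4,16,64,\dots$, that
$$\sum_{|x|\le U}^{*}r(F(x))\lambda(x)\ll U^2(\log U)^k.\tag{6}$$

Tile $[-U,U]^2$ by $4U$ squares of side $\sqrt U$. By Proposition 5, the sum $\sum^*r(F(x))$ over each tile is $O(U(\log U)^k)$. For the $x$ in (6),
$$\lambda(x)\ll1+\#\{i\ge0:\ |F(x)|\le(2^{-i}U)^4\},$$
and only $i$ with $2^i\le U$ occur, since $|F(x)|\ge1$.

Write $F$ as a product of four complex linear forms. If $|F(x)|\le(2^{-i}U)^4$, then one of them has modulus at most $2^{-i}U$ at $x$. So $x$ lies in one of four strips of width $O(2^{-i}U)$. Comparing areas shows that these strips meet $O(2^{-i}U+\sqrt U)$ tiles. The left side of (6) is therefore
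$$\ll U(\log U)^k\Bigl(U+\sum_{1\le2^i\le U}\bigl(2^{-i}U+\sqrt U\bigr)\Bigr)\ll U^2(\log U)^k .$$
This proves (6) and completes the proof of the theorem. ∎
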